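# Tight Bounds on Randomness for the Closest Pair Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Rabin showed in 1976 that a closest pair of $n$ points can be found in $O(n)$ expected time using the floor function and hashing. Fortune and Hopcroft gave a deterministic $O(n\log\log n)$ algorithm in the same model, and it has remained open whether linear time needs randomness. We prove that it does for *local* algorithms, in which every computed number depends on only a constant number of input points. This class contains the known grid algorithms, and it allows arbitrary instructions and unlimited memory. Every deterministic local algorithm of depth $D$ performs $\Omega(n\log\log n+n\log n/\log D)$ work. In particular, the Fortune–Hopcroft bound is optimal.

We also determine how much randomness is needed. A sparse partition whose pivots are blocks of points chosen by expanders runs in linear expected time with $(1+o(1))\log_2\log\log n$ random bits, and no local algorithm can use fewer. Finally, we show that some restriction such as locality is necessary: a machine that can shift, and can pack many points into one number, solves the problem deterministically in linear time.

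## 1 Introduction

Finding a closest pair is one of the oldest problems in computational geometry, and it was one of the first for which a randomized algorithm beat all known deterministic ones. The grid technique introduced for it now underlies linear-time algorithms for clustering and distance selection [11], as well as dynamic and parallel data structures [9, 22]. All of these make random choices, and we ask whether they have to.

Let $S$ be a set of $n$ distinct points in $\mathbb R^k$, where $k$ is a constant, and let $d$ be an $L_q$ metric for some $1\le q\le\infty$. We write $\delta(S)$ for the smallest distance between two points of $S$, and $d(x,S)$ for the distance from $x$ to $S\setminus\{x\}$. A ***closest pair*** is a pair at distance $\delta(S)$. Logarithms have base 2.

The problem takes $\Theta(n\log n)$ time in algebraic computation trees [2]. Rabin [20] obtained $O(n)$ expected time by adding random sampling, the floor function, and constant-time hashing. Fortune and Hopcroft [7] asked which of these additions is responsible, and achieved $O(n\log\log n)$ time without sampling. As far as we know, their bound has not been improved since 1979, and no superlinear lower bound was known in their setting. Appendix C discusses further related work.

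Any answer must deal with packing. A unit-cost machine with floor can store many numbers in one register, and can then solve PSPACE-complete problems in polynomial time [21]. As Har-Peled and Raichel [11] point out, Rabin's algorithm and its relatives do nothing of this kind. We formalize their distinction by calling an algorithm ***local*** if each number that it computes, other than small integers, depends on $O(1)$ input points. We restrict neither the instruction set nor the memory.

Our main result is that deterministic local algorithms need $\Omega(n\log\log n)$ time, even on the line, so Fortune and Hopcroft's bound is tight. The gap is wider in parallel. Randomized algorithms achieve linear work and polylogarithmic depth [14, 22], whereas we show that deterministic local algorithms of polylogarithmic depth need $\Omega(n\log n/\log\log n)$ work.

In addition, we show that $(1+o(1))\log\log\log n$ random bits are necessary and sufficient for a local algorithm to run in linear expected time. Earlier linear-time algorithms use $\Omega(\log n)$ bits. Our starting point is the sparse partition of Golin et al. [9], in the batched form of Wang, Yu, Gu, and Shun [22]. For the upper bound, we replace each of its pivots by a block of points. For the lower bound, an adversary builds a similar partition against the algorithm.

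Finally, we show that without locality, a real RAM with floor and shifts finds a closest pair deterministically in $O(n)$ time. The same method sorts real numbers in $O(n)$ time, improving Han's $O(n\sqrt{\log n})$ bound in that model [10].

Our results have three limits. The lower bounds use integers with very many bits, so they concern real inputs or very long words. Like Fortune and Hopcroft, we treat hashing as a deterministic unit-cost operation, and so we do not count random bits spent on implementing a hash table. Also, we do not settle the case of non-local algorithms that have floor but no shifts.

## 2 Review of the Sparse Partition

### 2.1 Sparse Partition

The ***sparse partition*** [9, 22], which grew out of the sieve of Khuller and Matias [13], is a chain $S=S_1\supseteq S_2\supseteq\cdots$. Level $i$ draws a random ***pivot*** $p_i\in S_i$, computes $d_i=d(p_i,S_i)$, and places $S_i$ in a grid whose side is a constant fraction of $d_i$. A point is ***sparse*** if no other point lies in its box or in an adjacent box. Sparse points stay on level $i$, and the remaining points form $S_{i+1}$.

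Two properties matter for us. First, a level discards every point whose nearest neighbor is at least as far away as the pivot's. The levels therefore shrink geometrically in expectation, and the last $d_i$ is within a constant factor of $\delta(S)$. Second, a sparse point need not be located on a finer grid until another point arrives near it. An insertion therefore moves only $O(1)$ old points.

### 2.2 Grid Operations

We use the following standard operations (see, e.g., [11]). A box in the grid of side $r/2k$ has diameter at most $r/2$.

**Lemma 1.** *Let $A$ and $X$ be point sets, and let $r>0$.*

*(a) If every box of the grid of side $r/2k$ holds $O(1)$ points of $A$, then the pairs in $X\times A$ at distance at most $r$ can be listed in $O(|X|+|A|)$ time.*

*(b) The set $\{x\in A: d(x,A)<r\}$ can be computed in $O(|A|)$ time.*

*Proof.* For (a), each point of $X$ scans the $O(1)$ boxes within distance $r$ of it. For (b), all points that share a box qualify. Each point that is alone in its box scans the boxes within distance $r$, and so every box is scanned $O(1)$ times. ∎

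The next bound is due to Fortune and Hopcroft [7]. Appendix B gives a proof for $\mathbb R^k$ in our model.

**Lemma 2.** *A deterministic local algorithm finds a closest pair in $O(n\log\log n)$ time.*

## 3 Computational Model

We use a RAM whose registers hold real numbers. Memory can be addressed at unit cost by any value or constant-length tuple of values, such as the ID of a grid box. The algorithms in Lemmas 1 and 2 and in Section 5 use only arithmetic, comparisons, floor, and evaluations of $d$. Our lower bounds allow an instruction to compute *any* function of $O(1)$ operands. For parallel algorithms, the ***work*** $W$ counts instructions and the ***depth*** $D$ counts synchronous steps. Concurrent writes are resolved by a fixed priority.

**Locality.** Fix an arbitrary function $K=K(n)>kn$, and call the integers in $[0,K)$ ***small***. Indices, counters, and outcomes of comparisons are small. The input is stored at small addresses, and programs branch on small values.

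Every value has a ***support***, which is a set of input points. A coordinate of a point is supported by that point, and constants have empty support. The result of an instruction has the union of the supports of its operands, except that a small result has empty support. Loads and stores copy a value together with its support.

An algorithm is ***$\ell$-local*** if no value or address has a support of more than $\ell$ points, and ***local*** if this holds for a constant $\ell$. For example, a grid side $d(p,q)/2k$ is supported by two points, a box ID by three, and a comparison of two distances involves four. The algorithms of [7, 8, 9, 13, 20, 22] are local.

**Probes.** For lower bounds we use a stronger model. An ***$\ell$-probe*** evaluates an arbitrary function of at most $\ell$ specified input points. A ***probe algorithm*** issues probes in rounds. After each round, it learns which of its probes so far have equal values, and it learns every value that is small. All other computation is free.

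An $\ell$-local algorithm can be simulated with $O(W)$ $\ell$-probes in $O(D)$ rounds by probing every result and every address. By induction, the simulator knows which function of which points is held in each register and memory cell. Branches depend only on small values, and each load is resolved by the equalities between its address and earlier addresses.

## 4 Lower Bounds for Deterministic Algorithms

In this section, we reduce probe algorithms to a game on nested boxes and then give an adversary for the game. All inputs lie on a line, so the bounds hold for every $k$ and every $L_q$ metric.

### 4.1 A Game on Nested Boxes

A ***hierarchy*** with $M$ levels consists of a linear order on $[n]=\{1,\dots,n\}$ and a ***split level*** $s(i,j)\in[M]$ for each pair. We require that, for each $t\in[M]$, the relation "$i=j$ or $s(i,j)>t$" is an equivalence relation whose classes are intervals of the order. These classes are the ***boxes*** of level $t$. A player examines an unknown hierarchy with two kinds of queries.

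- $\mathrm{Shape}(I)$, for $|I|\le\ell$, costs $|I|$. It reveals the order and the split levels within $I$.
- $\mathrm{Box}(i,t)$ costs 1. For every $j$ such that $\mathrm{Box}(j,t)$ has also been asked, it reveals whether $i$ and $j$ share a box of level $t$.

Box queries come in ***batches***, and all queries of a batch are chosen before any is answered. The player ***wins*** by naming a pair that maximizes $s$ in every hierarchy consistent with the answers.

In Appendix A, we prove the following lemma by Ramsey theory.

**Lemma 3.** *For all $n,\ell,K,M$ there is a $U$ with the following property. Suppose that a deterministic probe algorithm finds a closest pair of any $n$ distinct integers in $[0,U)$, using at most $W\le n^2$ $\ell$-probes in at most $D$ rounds. Then the player can win the game with $M$ levels at cost at most $2\ell W$, using at most $D$ batches.*

### 4.2 The Adversary

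The adversary treats a point in one of two ways. It may keep the point apart from the others in the same grid. Or it may put the point in a crowded box whose own scale is fixed only afterwards, so that the grid is too coarse to split it. We show that each such decision costs the player a constant amount.

Fix a height $H$ with $1\le H<n$, and let $M=2^{3n^2}$. We may assume that the player's total cost is at most $Q=nH$, since we will only claim a lower bound of $nH/4$.

**The tree.** The adversary grows a rooted tree. Every point ***resides*** at a node, initially the root, and only ever ***moves*** from a node to one of its children. Let $S(v)$ be the set of points residing in the subtree of $v$. Each node has a level $\lambda(v)$, and nodes created later have larger levels.

The tree defines the ***current hierarchy***. In it, $s(i,j)$ is the level of the lowest node $v$ with $i,j\in S(v)$. The order at each node lists its children in order of creation, followed by its residents in order of index.

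**The window.** Levels are taken from an interval called the ***window***, initially $[M]$. A new node removes the smallest level from the window and takes it as its own. When a Box query names a level in the window, the adversary removes that level together with the shorter side of the window.

A level is ***coarse*** if it lies below the window and ***fine*** if it lies above it. Thus a new node has a larger level than every coarse level, and no node ever reaches a fine level.

The tree will have at most $n^2+2$ nodes, and there are at most $n^2$ queries. Each node or query leaves at least $(w-1)/2$ levels in a window of size $w$, so the window never becomes empty.

**Tables.** Each query $\mathrm{Shape}(I)$ defines a ***table*** $(I,\infty)$. Each coarse level $t$ defines a table $(A,t)$, where $A$ is the growing set of points $i$ for which $\mathrm{Box}(i,t)$ has been asked. The sizes of the tables sum to at most the player's cost.

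A table $(A,t)$ is ***active*** at $v$ if $t\ge\lambda(v)$ and $|A\cap S(v)|\ge2$. The adversary maintains the following invariant.

> If $(A,t)$ is active at $v$, then no point of $A$ resides at $v$.

When a query creates or enlarges $(A,t)$, the adversary goes through the tree from the top down. Wherever the table is active, it moves the residents that belong to $A$ into children, one at a time. It then answers according to the current hierarchy. Each move ***for*** $(A,t)$ will be of at least one of two kinds:

- a ***sparse*** move, into a child that holds no point of $A$ at that moment;
- a ***crowded*** move, into a child whose level exceeds $t$.

At depth $H$, each moved point gets a new child of its own. That child is never active, so each point moves at most $H+1\le n$ times. Non-root nodes are created only to receive a point, which gives the bound on the number of nodes. Section 4.3 specifies the choice of children at depths below $H$.

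These moves preserve the invariant for all other tables. Suppose that $x$ moves from $v$ to $u$, and that another table containing $x$ is then active at $u$. Since $\lambda(u)>\lambda(v)$ and $S(u)\subseteq S(v)$, that table was active at $v$ while $x$ resided there, which is impossible. Tables that do not contain $x$ are unaffected.

The answers also stay correct under *any* further moves and node creations. At a fine level, all points are always in different boxes. Now take $i$ and $j$ in a table $(A,t)$, and let $v$ be the lowest node with $i,j\in S(v)$. If $\lambda(v)>t$, then $s(i,j)>t$ forever. Otherwise, the invariant places $i$ and $j$ under different children of $v$, which fixes their order and split level.

**Lemma 4.** *The number of moves is at most twice the player's cost.*

*Proof.* Fix a table $(A,t)$ at the end of the game, and let $a_v=|A\cap S(v)|$. Set $\phi(v)=\max\{a_v-1,0\}$ if $t\ge\lambda(v)$, and $\phi(v)=0$ otherwise. Let $\mu(v)$ count the moves out of $v$ made for this table. We claim that
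$$\phi(v)-\sum_{u\text{ child of }v}\phi(u)\ \ge\ \mu(v)/2. \tag{1}$$
Summing (1) over $v$ bounds the moves for the table by $2\phi(\text{root})\le2|A|$, and summing over tables gives the lemma.

If $\mu(v)=0$, then (1) holds because the children have disjoint point sets and larger levels than $v$. Assume that $\mu(v)\ge1$. Then the table is active at $v$, and $\phi(v)=a_v-1$.

Let $\mu_u$ count the moves for the table from $v$ into the child $u$. If $\lambda(u)>t$, then $\phi(u)=0$. Otherwise those moves were sparse, so $\mu_u\le1$. In both cases $\phi(u)\le a_u-\mu_u$. The left side of (1) is therefore at least $\mu(v)-1$, which suffices when $\mu(v)\ge2$.

Suppose that $\mu(v)=1$. By the invariant, all $a_v$ points lie under children of $v$. If they occupy at least two children, then $\sum_u\phi(u)\le a_v-2$, as required. Otherwise they occupy a single child $u$. When the one move was made, $S(v)$ held a second point of $A$. That point did not reside at $v$, or it would have been moved for this table too. It was therefore already in $S(u)$, so the move was crowded. Hence $\phi(u)=0$, and the left side of (1) is $a_v-1\ge1$. ∎

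**Lemma 5.** *Let $n\ge8$. If the player wins and the final tree has at most $n/4$ nodes of depth less than $H$, then the player's cost is at least $nH/4$.*

*Proof.* Let $x$ be a point outside the named pair, residing at $v$. Suppose that $S(v)$ contains another point $y$. Move $x$ down to the node where $y$ resides, and then move both into a new child. The resulting hierarchy is consistent with all answers, and $\{x,y\}$ is the only pair that maximizes $s$. This contradicts the win, so $S(v)=\{x\}$.

It follows that at least $n-2-n/4\ge n/2$ points reside at depth $H$ or more. There were thus at least $nH/2$ moves, and Lemma 4 applies. ∎

### 4.3 Keeping the Tree Small

Let $N_j$ be the number of nodes at depth $j$. We give two rules for choosing children. In both, $\ell$ is a constant and $n$ is sufficiently large.

**Any number of batches.** Let
$$h=\lfloor\log\log n\rfloor-1,\qquad H=\lfloor h/2\rfloor,\qquad p_j=2^{2^{h-j}-1}\quad(0\le j\le H).$$
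Then $p_j=2p_{j+1}^2$, $p_0^2\le n$, and $p_H\ge2^{\sqrt{\log n}/2-1}\ge\ell$.

A node $v$ at depth $j<H$ has up to $p_j$ ***pool*** children, and possibly one ***reserved*** child for each table. To move $x$ out of $v$ for $(A,t)$, the adversary uses the first case that applies.

1. If $v$ has fewer than $p_j$ pool children, move $x$ into a new one.
2. If some pool child holds no point of $A$, move $x$ there.
3. Move $x$ into the child reserved for $(A,t)$, creating it if necessary.

The first two moves are sparse. The third case never arises for a Shape table, because $\ell\le p_j$. For a Box table, the reserved child is created after $t$ has become coarse, so the move is crowded.

A table with a reserved child at $v$ has at least $p_j$ points in $S(v)$. The sets $S(v)$ at depth $j$ are disjoint, so there are at most $Q/p_j$ reserved children at depth $j+1$. Therefore
$$N_{j+1}\le p_jN_j+Q/p_j .$$
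We have $N_0=1\le Q/p_0^2$. If $N_j\le Q/p_j^2$, then $N_{j+1}\le2Q/p_j=Q/p_{j+1}^2$. By induction,
$$\sum_{j<H}N_j\le HQ/p_H^2=nH^2/p_H^2\le n/4 .$$
By Lemma 5, winning costs $\Omega(n\log\log n)$.

**At most $D$ batches.** Let $H=\lfloor\log(n/4)/\log(\ell+D)\rfloor$, and assume that $H\ge1$. A node at depth less than $H$ now has up to $\ell$ pool children and at most one child per batch. Moves for Shape tables use the pool as in cases 1 and 2, and are sparse.

When a batch arrives, the adversary first removes all of its levels from the window, and then processes its queries one at a time. Every move out of $v$ during the batch goes into the child of $v$ for that batch, which is created on first use. The level of this child exceeds every coarse level in the batch, so these moves are crowded.

Each node at depth less than $H$ has at most $\ell+D$ children, so $\sum_{j<H}N_j\le(\ell+D)^H\le n/4$. By Lemma 5, winning costs $\Omega(n\log n/\log(\ell+D))$. If $H<1$, this expression is $O(n)$, and the first rule already gives more.

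Combining both rules with Lemma 3 and the simulation of Section 3, we obtain our main theorem.

**Theorem 6.** *Fix $\ell$ and $K(\cdot)$. For every sufficiently large $n$ there is a $U$ such that any deterministic $\ell$-local algorithm that finds a closest pair of $n$ distinct integers in $[0,U)$ in depth $D\ge2$ has worst-case work*
$$\Omega\!\left(n\log\log n+\frac{n\log n}{\log D}\right).$$
*The same bound holds for probe algorithms with $D$ rounds. In particular, the deterministic local time complexity of closest pair in $\mathbb R^k$ is $\Theta(n\log\log n)$.*

By Lemma 1(a), a constant-factor approximation of $\delta(S)$ yields a closest pair in $O(n)$ further time. The $\Omega(n\log\log n)$ bound therefore also applies to building a sparse partition. It applies as well to constant-factor approximation of the optimal values for center clustering, distance selection, and the smallest ball enclosing a given number of points. Each of these problems has $\delta(S)$ or $\delta(S)/2$ as a special case, and each has a randomized linear-time approximation [11].

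**Corollary 7.** *A local algorithm that uses at most $b$ random bits and always finds a closest pair has worst-case expected time $T=\Omega(2^{-b}n\log\log n)$.*

*Proof.* On every input, some seed leads to the answer within $T$ steps. Simulate each of the $2^b$ seeds for $T$ steps, and select the best returned pair using 4-probes. This is a deterministic algorithm with $O(2^bT)$ probes, so Theorem 6 applies. ∎

The same proof covers Monte Carlo algorithms with worst-case time $T$ and any positive success probability.

## 5 A Sparse Partition with Few Random Bits

In this section, we show that Corollary 7 is nearly tight. Choosing one uniform pivot already costs $\log n$ bits. We instead split the input into a few groups and use whole groups as pivots. A group is small enough for the deterministic algorithm of Lemma 2, and a single short seed selects the groups for all levels.

### 5.1 Algorithm

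Let $2\le b\le2\log\log\log n$ and $R=2^b$. Split $S$ arbitrarily into groups $G_1,\dots,G_R$ of nearly equal size.

For $1\le i\le b$, let $\Gamma_i$ be a $2^i$-regular bipartite multigraph between the $R$ seeds and the $R$ groups. Writing $\tau=2^i$, we require that the number $e(X,Y)$ of edges between any set $X$ of seeds and any set $Y$ of groups satisfies
$$\bigl|e(X,Y)-\tau|X||Y|/R\bigr|\le2\sqrt{\tau|X||Y|}. \tag{2}$$

Such graphs exist. Marcus, Spielman, and Srivastava [16] prove that for all $R$ and all $\tau\ge3$, there is a $\tau$-regular bipartite multigraph with $R$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{\tau-1}$. The expander mixing lemma [12] then gives (2). For $\tau=2$, it gives (2) for any regular graph.

We take $\Gamma_b$ to be the complete bipartite graph. Since $R\le(\log\log n)^2$, exhaustive search finds the other graphs in $2^{O(R^2\log R)}=o(n)$ time.

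> **Algorithm 1: Sparse partition with block pivots**
>
> 1. Draw a seed $\omega\in[R]$ uniformly. Set $S_1:=S$ and $d_0:=\infty$.
> 2. For $i=1,\dots,b$:
>    - (a) Let $P_i$ consist of the points of $S_i$ whose groups are adjacent to $\omega$ in $\Gamma_i$.
>    - (b) Set $d_i:=\min\{d_{i-1},\ \min_{p\in P_i}d(p,S_i)\}$, and record a pair at this distance.
>    - (c) Set $S_{i+1}:=\{x\in S_i: d(x,S_i)<d_i\}$.
> 3. Return the pair at distance $d_b$.

If $|P_i|\le1$, step (b) needs at most one scan of $S_i$. Otherwise, we compute $r=\delta(P_i)$ by Lemma 2, and list the pairs in $S_i\times P_i$ at distance at most $r$ by Lemma 1(a). Step (c) uses Lemma 1(b). Level $i$ therefore takes $O(|S_i|+|P_i|\log\log n)$ time, and the algorithm is local.

### 5.2 Analysis

**Correctness.** By induction, $S_{i+1}=\{x\in S:d(x,S)<d_i\}$. Indeed, such a set contains the nearest neighbors of all its points, so nearest-neighbor distances within it agree with those in $S$.

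Let $\nu(G)=\min_{x\in G}d(x,S)$. If $G$ is adjacent to $\omega$ in $\Gamma_i$, then $d_i\le\nu(G)$, because each point $x\in G$ either lies in $P_i$ or has $d(x,S)\ge d_{i-1}$. Since $\Gamma_b$ is complete, $d_b=\delta(S)$.

**Lemma 8.** $\sum_i\mathbb E|S_i|=O(n)$ *and* $\sum_i\mathbb E|P_i|=O(b^2n/R)$.

*Proof.* Renumber the groups so that $\nu(G_1)\le\dots\le\nu(G_R)$. Let $a_i(\omega)+1$ be the smallest index of a group adjacent to $\omega$ in $\Gamma_i$. Then $d_i\le\nu(G_{a_i(\omega)+1})$, so $S_{i+1}$ is contained in the first $a_i(\omega)$ groups.

Fix $i<b$ and $\tau=2^i$. For $a\ge1$, the set $X_a=\{\omega:a_i(\omega)\ge a\}$ has no edges in $\Gamma_i$ to the first $a$ groups. By (2),
$$|X_a|\le\frac{4R^2}{\tau a}.$$
Therefore
$$\mathbb E[a_i]\le\sum_{a=1}^{R}\min\Bigl\{1,\frac{4R}{\tau a}\Bigr\}\le\frac R\tau(1+4\ln\tau).$$
Each group has at most $2n/R$ points, so $\mathbb E|S_{i+1}|=O(in/2^i)$. This proves the first bound.

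The points of $P_{i+1}$ come from groups that are adjacent to $\omega$ in $\Gamma_{i+1}$ and have index at most $a_i(\omega)$. Fix $a\in\{1,2,4,\dots,R/2\}$, and consider the seeds with $a\le a_i(\omega)<2a$. Summed over these seeds, the number of such groups is at most the number of edges of $\Gamma_{i+1}$ between $X_a$ and the first $2a$ groups. By (2), this number is at most
$$\frac{2\tau\cdot|X_a|\cdot2a}{R}+2\sqrt{2\tau\cdot|X_a|\cdot2a}\ \le\ 16R+8R .$$
There are $b$ values of $a$ and $R$ seeds, so $P_{i+1}$ meets at most $24b$ groups in expectation. The set $P_1$ meets at most two groups. Summing over the levels proves the second bound. ∎

Together with Corollary 7, this gives the following theorem.

**Theorem 9.** *For $2\le b\le2\log\log\log n$, a local algorithm that uses $b$ random bits finds a closest pair in*
$$O\bigl(n+b^2\,2^{-b}\,n\log\log n\bigr)$$
*expected time. Hence $\lceil\log\log\log n+2\log\log\log\log n\rceil$ random bits suffice for a local algorithm to run in linear expected time, and $\log\log\log n-O(1)$ bits are necessary.*

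## 6 Deterministic Linear Time with Packing

In this section, we show that Theorem 6 fails without locality. We use Han's model [10], a real RAM with arithmetic, floor, and the shift $m\mapsto2^m$ on nonnegative integers. The algorithm relies on enormous integers and is not meant to be practical.

Marchenkov [15] (see also [19]) proved that every Kalmár elementary function is a fixed finite composition of $x+y$, $x\bmod y$, $x^2$, and $2^x$. Every polynomial-time function of integers written in binary is elementary. We can therefore encode a table of integers in one register, and perform any fixed polynomial-time query or update on it in $O(1)$ instructions.

**Insertion.** As in the sparse partition, we leave each point on its own level until a new point lands in its box. Han refines dyadic levels in a similar way. The difference is that we search all levels at once.

Scale the points into $[0,1)^k$. We maintain an integer $m$, initially 1, and a table with one dyadic box around each inserted point. These boxes are disjoint and have side at least $2^{-m}$.

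To insert $x$, compute $\lfloor2^mx\rfloor$, and ask the table whether $x$ lies in the box of an earlier point $y$. If it does not, add the box of side $2^{-m}$ that contains $x$. If it does, set
$$m:=\max\{m,\ \lceil1/\|x-y\|_\infty\rceil\},$$
and replace the box of $y$ by the boxes of side $2^{-m}$ that contain $x$ and $y$. These two boxes lie inside the old one, and they are distinct because $2^{-m}<\|x-y\|_\infty$. Each insertion takes $O(1)$ time.

**Obtaining the closest pair.** After all insertions, the integer vectors $z_i=\lfloor2^mx_i\rfloor$ are distinct. Enter them into a table, and let $\Delta\ge1$ be their smallest $L_\infty$ distance. Then $2^m\delta(S)\le k(\Delta+1)$, so every closest pair satisfies
$$\|z_i-z_j\|_\infty\le k(\Delta+1)+1\le3k\Delta .$$
The vectors are $\Delta$-separated, so only $O(n)$ pairs satisfy this inequality. We obtain these pairs by table queries and compare their true distances.

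For $k=1$, table queries also give the order of the $z_i$, which is the order of the input. A repeated input number is detected when it is inserted, and is stored with its first copy.

**Theorem 10.** *On a real RAM with floor and shifts, a closest pair of $n$ points in $\mathbb R^k$ can be found, and $n$ real numbers can be sorted, deterministically in $O(n)$ time.*

## A Reduction to the Game

This section proves Lemma 3. Putting address functions into canonical form is a technique from PRAM lower bounds, in particular that of Meyer auf der Heide and Wigderson [18]. We apply it to the digits of the inputs, so that the inputs retain a nested geometric structure.

### A.1 Canonical Functions

For a finite set $\Lambda$ of integers, let $\Lambda{:}Z$ be the set of its elements whose ranks lie in $Z$. We use the finite Erdős–Rado theorem [6]. It states that for all $m$ and $z$, if $B$ is large enough, then every function $F$ on the $m$-subsets of $[B]$ admits a set $J\subseteq[B]$ of size $z$ and a set $Z\subseteq[m]$ such that, for $m$-subsets $\Lambda,\Lambda'$ of $J$,
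$$F(\Lambda)=F(\Lambda')\iff\Lambda{:}Z=\Lambda'{:}Z .$$
We need the following standard version for several functions.

**Lemma 11.** *For all $N,m,z$ there is a $B$ with the following property. Take at most $N$ functions, where each function $F$ is defined on the $m_F$-subsets of $[B]$ for some $m_F\le m$. Then there are a set $J\subseteq[B]$ of size $z$ and sets $Z_F\subseteq[m_F]$ such that, on subsets of $J$, every two of the functions $F,G$ are either*

- ***disjoint***: *$F(\Lambda)\ne G(\Lambda')$ always; or*
- ***linked***: *$F(\Lambda)=G(\Lambda')$ if and only if $\Lambda{:}Z_F=\Lambda'{:}Z_G$.*

*Proof.* Apply the Erdős–Rado theorem to each function in turn, obtaining a large set $J_1$ and the sets $Z_F$. For fixed $F$ and $G$, write $A\approx A'$ if there are $\Lambda,\Lambda'\subseteq J_1$ with $\Lambda{:}Z_F=A$, $\Lambda'{:}Z_G=A'$, and $F(\Lambda)=G(\Lambda')$. By the choice of $Z_F$ and $Z_G$, each $A'$ is related to at most one $A$, and vice versa.

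Apply Ramsey's theorem once for each pair $F,G$ and each way in which two sets of sizes $|Z_F|$ and $|Z_G|$ can interleave. We obtain $J_2\subseteq J_1$ of size $2z$ on which $A\approx A'$ depends only on the interleaving. Let $J$ consist of the elements of odd rank in $J_2$.

Suppose that $A\approx A'$ for distinct $A,A'\subseteq J$. By symmetry, assume that there is an $a\in A\setminus A'$. Replacing $a$ by its successor in $J_2$ preserves the interleaving. This gives a second set related to $A'$, which is a contradiction.

Hence $A\approx A'$ forces $A=A'$ within $J$. Moreover, $A\approx A$ holds either for all sets $A$ of the appropriate size or for none. These are the linked and disjoint cases. ∎

### A.2 Lemma 3 Proof

**Choosing the universe.** The outcome of a probe is either a small value or the index of the earliest probe with the same value. An algorithm with at most $n^2$ probes therefore has a number of possible histories that is bounded in terms of $n$ and $K$. The same holds for the number of different probes that it can ever issue.

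A ***shape*** is a possible answer to a Shape query. The number of shapes on a given set is bounded in terms of $\ell$ and $M$. Let $N$ bound the number of pairs (probe, shape), plus $K$. This bound does not depend on the universe. Take $B$ from Lemma 11 with $m=\ell M$ and $z=Mn$, and set $U=(4B)^M$.

**Encoding a hierarchy.** Given $J\subseteq[B]$ of size $Mn$, cut it into $M$ consecutive blocks of $n$ ***labels***. Label the boxes of level $t$, from left to right, with the first labels of block $t$. Let $c_t(i)$ be the label of the level-$t$ box containing $i$, and set
$$x_i=\sum_{t=1}^{M}c_t(i)\,(4B)^{M-t}<U .$$

If $s(i,j)=s$, then $x_i$ and $x_j$ first differ in digit $s$. The later digits contribute less than $\frac14(4B)^{M-s}$ to their difference. Hence
$$\tfrac34(4B)^{M-s}<|x_i-x_j|<B\,(4B)^{M-s}.$$
The $x_i$ are therefore distinct, and a larger split level gives a strictly smaller distance. So every closest pair maximizes $s$.

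**Probes as functions of labels.** Consider a probe on a set $I$ that has shape $\sigma$. Let $\Lambda$ be the set of labels of all boxes that meet $I$. The shape determines $|\Lambda|\le\ell M$, and it determines the rank in $\Lambda$ of each $c_t(i)$ with $i\in I$. The value of the probe is thus $F(\Lambda)$, where $F$ depends only on the probe and on $\sigma$. The formula for $x_i$ defines $F$ on all subsets of $[B]$ of this size.

Apply Lemma 11 to all these functions, together with the $K$ small constants, viewed as functions on the empty set. Use the resulting $J$ in the encoding.

**Simulation.** The player runs the algorithm on the encoding of the unknown hierarchy. For each probe in a round, it asks $\mathrm{Shape}(I)$ and so learns $F$.

The labels in $\Lambda{:}Z_F$ name a set $\mathcal B$ of boxes. Regard the boxes of all levels as a forest, ordered by level and containment. Call a member of $\mathcal B$ a ***leaf*** if it has no proper descendant in $\mathcal B$. The leaves are disjoint and each meets $I$, so there are at most $|I|$ of them.

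From $\sigma$ and $Z_F$, the player knows three things about each leaf: its level $t$, a point $i\in I$ in it, and the list of levels at which its ancestors belong to $\mathcal B$. The player asks $\mathrm{Box}(i,t)$ for each leaf. The Box queries of the whole round form one batch.

Every member of $\mathcal B$ is a leaf or an ancestor of a leaf. Two such sets are therefore equal exactly when they have the same leaves with the same lists, and the Box answers decide this. By Lemma 11, the player now knows which probes have equal values. It also knows which probes equal each small constant, for which $\mathcal B$ is empty.

The algorithm thus follows the same path on the encodings of all hierarchies consistent with the answers. Its output is a closest pair in each of them, so the player wins by naming that pair. Each probe costs at most $2\ell$, and each round uses one batch. ∎

## B The Deterministic Algorithm in $\mathbb R^k$

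This section proves Lemma 2. We use the square-root recursion of Fortune and Hopcroft [7], and account for its cost with well-separated pairs.

### B.1 Algorithm

A global variable $\rho$ holds the smallest distance seen so far, initially that of an arbitrary pair. The procedure $\mathrm{Solve}(A)$ ensures that $\rho\le\delta(A)$, and we call $\mathrm{Solve}(S)$.

> **Algorithm 2: Deterministic closest pair**
>
> $\mathrm{Solve}(A)$: If $|A|$ is below a suitable constant, check all pairs. Otherwise:
> 1. Split $A$ into at most $\lceil\sqrt{|A|}\rceil$ groups of size at most $\lceil\sqrt{|A|}\rceil$.
> 2. Call $\mathrm{Refine}(G)$ for each group $G$ in turn, and then call $\mathrm{Refine}(A)$.
> 3. Check all pairs of $A$ at distance at most $\rho$, using Lemma 1(a).
>
> $\mathrm{Refine}(X)$: Place $X$ in the grid of side $\rho/2k$. For each box whose content $Y$ has at least two points, call $\mathrm{Solve}(Y)$.

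### B.2 Analysis

After $\mathrm{Refine}(X)$, any two points of $X$ that shared a box are at distance at least $\rho$. A box of any later grid meets at most $2^k$ of the old boxes, and contains at most one point of $X$ from each. It therefore holds at most $2^k$ points of $X$.

This justifies step 3. It also shows that every recursive call has size at most $2^k\lceil\sqrt{|A|}\rceil$, so the recursion depth is $O(\log\log n)$. A call takes $O(|A|)$ time apart from its recursive calls. It remains to show that the calls at each depth have total size $O(n)$.

By [4] and the equivalence of norms, there are $O(n)$ pairs $\{V,V'\}$ of subsets of $S$ with two properties. Every two points of $S$ lie on opposite sides of some pair. In each pair, both sides have diameter at most $\Delta/4$, where $\Delta=d(V,V')$. Distances across such a pair lie in $[\Delta,3\Delta/2]$.

Fix a depth of the recursion. The invocations of Refine that make the calls at this depth run at disjoint times. Consider one during which $\rho$ falls from $\rho'$ to $\rho''$. Each point $x$ of a called set $Y$ has a nearest neighbor $y$ in $Y$, and
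$$\rho''\le d(x,y)\le\rho'/2 .$$
Charge $x$ to a pair $\{V,V'\}$ with $x\in V$ and $y\in V'$.

Within one invocation, each side of a pair makes $O(1)$ charges. Indeed, $V$ has diameter at most $\rho'/8$, so it meets $O(1)$ boxes. Two points of $V$ in the same box are closer to each other than to $V'$, so neither of them charges this pair.

Distances charged in a later invocation are at most $\rho''/2$, whereas distances across one pair differ by a factor of at most $3/2$. Each pair is therefore charged in only one invocation at this depth. The total size of the calls is $O(n)$, as required.

Every value depends on at most four points, so the algorithm is local. ∎

## C Related Work

**Closest Pair.** After Rabin's algorithm [20], Khuller and Matias [13] and Golin et al. [8] gave simpler algorithms with linear expected time. Dietzfelbinger et al. [5] supplied the hashing that Rabin left open. For coordinates below $U$, they gave a variant with $O(\log n+\log U)$ random bits, including those used for hashing. Har-Peled and Raichel [11] extended the sieve to many other distance problems. The exact pruning step in Algorithm 1 is theirs, and the use of expanders to save random bits is classical [12].

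**Parallel Closest Pair.** Atallah and Goodrich [1] gave a deterministic algorithm with polylogarithmic depth, and Blelloch and Maggs [3] describe one with $O(n\log n)$ work and $O(\log^2n)$ depth. Theorem 6 shows that, for local algorithms of polylogarithmic depth, grids and hashing can improve this work by at most an $O(\log\log n)$ factor. With randomness, MacKenzie and Stout [14] obtain linear expected work, and Wang et al. [22] build the whole sparse partition in linear expected work and $O(\log n\log^*n)$ depth with high probability.

**Lower Bounds for Hashing.** Mehlhorn, Näher, and Rauch [17] analyzed a tree game that arises from deterministic multi-level hashing, and their bound also has the form $n\log\log n$. Yingchareonthawornchai and Zuzic [23] recently proved that constant-time dynamic dictionaries in linear space need randomness. Those results concern the cost of implementing a dictionary. In our setting the dictionary is free, and the cost comes from finding the scale at which to use it.
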